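# Local Entropy and Density Estimation under Arbitrary Adversarial Losses

Claude

*Autonomous unpublished manuscript*

## Abstract

Minimax rates for density estimation under adversarial losses (integral probability metrics) have been found one pair of smoothness classes at a time. We bound the minimax risk for every discriminator class and every convex class of densities by one quantity: the entropy numbers of Hellinger balls, measured in the loss. Under a mild integrability condition, the upper and lower bounds agree up to logarithmic factors. For symmetric classes of bounded densities the gap is a single factor $\log n$, and we prove that no formula based on these entropy numbers can reduce it. For Fourier ellipses with monotone weights we determine the risk up to constants, with no lower bound on the smoothness of the density.

## 1 Introduction

Generative models are often trained and evaluated with an adversarial loss

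$$d_{\mathcal F_D}(P,Q)=\sup_{f\in\mathcal F_D}\Big|\int f\,dP-\int f\,dQ\Big|.$$

Total variation, the Wasserstein-1 distance and maximum mean discrepancy all have this form. The basic statistical question is how the discriminator class $\mathcal F_D$ and the class $\mathcal F_G$ of possible distributions determine the minimax risk $M_n$ from $n$ samples.

Singh et al. [1] gave upper and lower bounds when both classes are weighted $\ell^p$ ellipses in an orthonormal basis. Their lower bound requires a condition that keeps the test densities nonnegative, and their bounds match only for particular exponents and weights. Later work extended the theory to Besov balls [3]. These arguments need coordinates in which both classes are simple.

### 1.1 Main results

The **main contribution** is a pair of bounds that need no such coordinates. Let $\varepsilon_n(k)$ be the accuracy, in the loss, to which $k$ bits can describe every Hellinger ball of squared radius $k/n$ in $\mathcal F_G$. Let $\varepsilon_n^*=\sup_k\varepsilon_n(k)$. For every $\mathcal F_D$ and every convex $\mathcal F_G$, Theorem 4 gives the following.

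| Densities in $\mathcal F_G$, relative to one of its members | Lower bound on $M_n$ | Upper bound on $M_n$ |
|---|---|---|
| bounded in $L^{1+\alpha}$ for some $\alpha>0$ | $\varepsilon_n^*/\log n$ | $\varepsilon_n^*\log^2n$ |
| bounded | $\varepsilon_n^*$ | $\varepsilon_n^*\log^{3/2}n$ |
| symmetric about that member, or more generally balanced | $\varepsilon_n^*$ | $\varepsilon_n^*\log n$ |

The upper bound in the first row needs only convexity. In the last two rows the logarithms disappear when a single scale $k$ dominates geometrically.

One might hope that local entropy always determines $M_n$ up to constants, as it does for $L^2$ loss [9]. Theorem 5 disproves this and shows that the last row is optimal.

For Fourier ellipses we remove the logarithms by a direct argument. Theorem 6 shows that the upper bound of [1] is sharp for all monotone weights, whenever $1/p+1/q\le1$, $p>1$ and $q<\infty$.

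**Paper organization.** Section 2 states the problem and Section 3 discusses earlier work. Sections 4 and 5 give the upper and lower bounds. Section 6 applies them to ellipses, and Section 7 says what remains open. Proofs are in the Appendix.

## 2 Problem Statement and Notation

Let $\mu$ be a $\sigma$-finite measure on a sample space $\mathcal X$. Throughout, $\mathcal F_G$ is a nonempty **convex** set of probability densities with respect to $\mu$, and $\mathcal F_D$ is any nonempty class of bounded measurable functions. We identify a distribution with its density. For a finite signed measure $\nu$, write $\|\nu\|=\sup_{f\in\mathcal F_D}|\int f\,d\nu|$. Given an IID sample $X_{1:n}$ from $P\in\mathcal F_G$, the minimax risk is

$$M_n=\inf_{\hat P}\sup_{P\in\mathcal F_G}\mathbb E\,\|\hat P(X_{1:n})-P\|,$$

where the infimum is over randomized estimators with values in $\mathcal F_G$.

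The letters $c,C$ denote positive absolute constants unless stated otherwise. Logarithms and Shannon entropies $H$ are in natural units. The squared Hellinger distance $h^2(P,Q)=\int(\sqrt P-\sqrt Q)^2d\mu$ lies in $[0,2]$ and is jointly convex. It is at most $\mathrm{KL}(P\,\|\,Q)$ and at most $\int(P-Q)^2/Q\,d\mu$. Define the convex sets

$$\mathcal B(Q,\rho)=\{P\in\mathcal F_G:h^2(P,Q)\le\rho\},\qquad \Delta(\rho)=\{P-Q:P,Q\in\mathcal F_G,\ h^2(P,Q)\le\rho\}.$$

### 2.1 Local entropy numbers

Let $e_k(S)$ be the infimum of all $\delta$ such that $S$ is covered by $2^k$ sets of $\|\cdot\|$-diameter at most $\delta$. For real $m>0$ and integer $k\ge1$, put

$$\varepsilon_m(k)=\sup_{Q\in\mathcal F_G}e_k\big(\mathcal B(Q,k/m)\big),\qquad \varepsilon_m^*=\sup_{k\ge1}\varepsilon_m(k).$$

The statistical distance defines the balls, and the loss defines their coverings. If $k\ge2m$, then $\varepsilon_m(k)=e_k(\mathcal F_G)$.

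Let $B\ge1$. We call $\mathcal F_G$

- **$B$-bounded** if some $P_0\in\mathcal F_G$ satisfies $P\le BP_0$ for all $P\in\mathcal F_G$;
- **$B$-balanced** if some $P_0\in\mathcal F_G$ satisfies $P_0+(P-Q)/B\in\mathcal F_G$ for all $P,Q\in\mathcal F_G$.

A class symmetric about $P_0$ is $2$-balanced. Taking $P=P_0$ shows that a $B$-balanced class is $(1+B)$-bounded.

## 3 Related Work

**Smoothness classes.** Liang [2] and Singh et al. [1] obtained the rate $n^{-(s+t)/(2t+d)}+n^{-1/2}$ for Hilbert–Sobolev classes, away from the critical order $s=d/2$. Uppal, Singh and Póczos [3] treated pairs of Besov balls up to logarithmic factors, assuming smoothness $\sigma_g\ge d/p_g$. Niles-Weed and Berthet [4] studied Wasserstein losses. Sharp critical logarithms under local privacy appear in [5].

**Local entropy.** The use of metric entropy to determine rates goes back to Le Cam [6], Birgé [7], and Yang and Barron [8]. The closest result to ours is that of Shrotriya and Neykov [9]. They characterize the risk up to constants for convex classes of bounded densities under $L^2$ loss. That theory relies on a loss comparable to a distance governing hypothesis tests. An arbitrary adversarial loss has no such relation to testing.

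**Linear functionals.** When $\mathcal F_D$ contains one function, the risk over a convex class is governed by a Hellinger modulus of continuity [10, 11, 12]. This modulus corresponds to $k=1$ in our bounds. Juditsky and Nemirovski [13] construct estimators for general norms and prove near-optimality under structural assumptions on the class and the norm. We know of no earlier characterization, even up to logarithms, for arbitrary losses and convex classes.

**Techniques.** Lemma 9 is a variant of the chain-rule argument behind the pinning lemma [14]. Posterior samples have recently been used to prove the spread lemma [15] and the majorizing measure and Bernoulli theorems [16]. Halving a description with each new block of data resembles the iteration in [17]. Our lower bound is Fano's method, combined with the mixing device of [8, 9] and a KL–Hellinger comparison in the style of [18]. The main new step is the chaining argument for the upper bounds.

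## 4 Upper Bounds for Convex Classes

**Theorem 1 (Upper bound).** *Let $\ell\ge1$ be an integer, and let $n_0,\dots,n_{\ell-1}$ be positive reals with sum at most $n$. Then*

$$M_n\le330\Big(e_{2^\ell}(\mathcal F_G)+\sum_{j=0}^{\ell-1}\varepsilon_{n_j}(2^j)\Big).$$

The first term is an approximation error. The sum resembles Dudley's entropy bound, with $n_j$ observations assigned to scale $j$.

The proof compares the true distribution $P$ with a posterior sample $P'$. We start from a long description of the pair and shorten it repeatedly. Given a description of entropy $k$ and about $m$ further observations, the conditional means of $P$ and $P'$ lie within squared Hellinger distance about $k/m$ of a common center. Covering that ball halves the description. Revealing observations can only increase the expected norm of the conditional mean of $P-P'$, so the covering errors add rather than multiply.

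If we cover differences instead of balls, the sample need not be divided.

**Theorem 2 (Upper bound through differences).** *For every integer $\ell\ge1$,*

$$M_n\le330\Big(e_{2^\ell}(\mathcal F_G)+\sum_{j=0}^{\ell-1}e_{2^j}\big(\Delta(2^j/n)\big)\Big).$$

## 5 Minimax Lower Bound

Call $\kappa\ge1$ *admissible* if some $P_0\in\mathcal F_G$ satisfies

$$\sup_{P\in\mathcal F_G}\int P\log_+\frac{P}{e^\kappa P_0}\,d\mu\le\frac1n.$$

For a $B$-bounded class, $\kappa=\log(eB)$ is admissible. Suppose instead that $\int(P/P_0)^{1+\alpha}dP_0\le B$ for all $P\in\mathcal F_G$, with $0<\alpha\le1$. Then $\kappa=\max\{1,\alpha^{-1}\log(nB/\alpha)\}$ is admissible, because $\log_+y\le y^\alpha/\alpha$.

**Theorem 3 (Lower bound).** *If $\kappa$ is admissible, then $M_n\ge\varepsilon^*_{\kappa n}/3000$.*

The proof also covers estimators with values outside $\mathcal F_G$, such as the output distribution of a generator network.

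Some condition on likelihood ratios is necessary. Take all distributions on $\mathbb N$, with the indicators of points as discriminators. The empirical distribution gives $M_n\le n^{-1/2}$, whereas $\varepsilon_m^*=1$ for every $m$.

Combining the three theorems gives our main result.

**Theorem 4 (Local entropy and minimax risk).** *Let $\ell=\lceil\log_2(2n)\rceil$.*

*(a) For every convex class, $M_n\le C\ell^2\varepsilon_n^*$. If $\kappa$ is admissible, then $M_n\ge c\,\varepsilon_n^*/\kappa$.*

*(b) If $\mathcal F_G$ is $B$-bounded, then*

$$\frac{c\,\varepsilon_n^*}{\log(eB)}\le M_n\le C\sqrt B\,\Big(\sum_{j=0}^{\ell}\varepsilon_n(2^j)^{2/3}\Big)^{3/2}.$$

*(c) If $\mathcal F_G$ is $B$-balanced, then*

$$\frac{c\,\varepsilon_n^*}{\log(eB)}\le M_n\le CB\sum_{j=0}^{\ell}\varepsilon_n(2^j).$$

In particular, a bounded class has $M_n\asymp\varepsilon_n^*$ whenever $\varepsilon_n(2^j)$ decays geometrically on both sides of its peak. The next result shows that both ends of (c) are attained, by problems whose entropy numbers agree up to constants.

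**Theorem 5 (The logarithm is necessary).** *Let $\mathcal F_G$ consist of all densities on $[0,1]$ bounded by $2$, a $2$-balanced class. There are two discriminator classes that both satisfy*

$$\varepsilon_n(k)\asymp\max(n,k)^{-1/2}\qquad\text{for all }n,k\ge1.$$

*For one of them $M_n\asymp n^{-1/2}$. For the other $M_n\asymp n^{-1/2}\log(2n)$.*

## 6 Examples

### 6.1 Ellipses in an arbitrary basis

Take an orthonormal basis of $L^2([0,1]^d)$ containing the constant function. Let $\mathcal F_G$ be the densities whose coefficients lie in a weighted $\ell^q$ ball, $1\le q\le\infty$, with arbitrary weights. If nonempty, this class is convex and contains the uniform density.

If its densities are bounded by $B\ge2$, then it is $B$-balanced. Indeed, $1+(P-Q)/B$ is nonnegative and satisfies the coefficient constraint. Theorem 4(c) then determines $M_n$ within a factor of order $\log n$, for every loss. If the densities are only bounded in $L^2$, Theorem 4(a) determines it within a factor of order $\log^3n$.

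### 6.2 Fourier ellipses

Let $\mathcal X=[0,1)^d$. For $z\in\mathbb Z^d\setminus\{0\}$, write $|z|=\|z\|_\infty$ and let $\tilde P_z$ be the Fourier coefficient. All sums below omit $z=0$. Let $a_z,b_z$ be positive nondecreasing functions of $|z|$, and fix $1<p\le\infty$ and $1\le q<\infty$.

Let $\mathcal F_D$ be the real trigonometric polynomials with $\|a\tilde f\|_p\le1$, and let $\mathcal F_G$ be the densities with $\|b\tilde P\|_q\le1$. Other radii can be absorbed into the weights. If $r$ is the conjugate exponent of $p$, the loss is $\|(\tilde P-\tilde Q)/a\|_r$. Define

$$\zeta=\min\Big\{j\ge1:\sum_{|z|\le j}b_z^q>n^{q/2}\Big\}.$$

**Theorem 6 (Exact order for monotone weights).** *Suppose $1/u:=1-1/p-1/q\ge0$. Then, with constants depending only on $p,q,d$,*

$$M_n\asymp n^{-1/2}\,\|1/a\|_{\ell^r(|z|<\zeta)}+\|1/(ab)\|_{\ell^u(|z|\ge\zeta)}.$$

The right side is the bound of [1, Theorem 1] for the truncation set $\{|z|<\zeta\}$. The new part is the matching lower bound. It uses mixtures of randomly placed positive kernels, so nonnegativity is automatic even when the densities must be very large. The optimal truncation does not depend on the loss.

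**Corollary 7 (Sobolev weights).** *Let $a_z=|z|^s$ and $b_z=|z|^t$ with $s,t\ge0$, and allow any $1<p\le\infty$ and $1\le q<\infty$. If $s+t>(d/r-d/q)_+$, then as $n\to\infty$,*

$$M_n\asymp\begin{cases}n^{-1/2},&s>d/r,\\[2pt] n^{-1/2}(\log n)^{1/r},&s=d/r,\\[2pt] n^{-\frac{s+t+d/q-d/r}{2t+2d/q}},&s<d/r.\end{cases}$$

*Otherwise $M_n$ is bounded away from zero.*

For $p=q=2$ and $s\ne d/2$, this is the known rate. At $s=d/2$, the rate stated in [1, Example 4] needs an additional factor $\sqrt{\log n}$.

## 7 Conclusions

For convex classes with mildly integrable densities, Fano's method on Hellinger balls is tight up to logarithms under every adversarial loss. A constant-factor characterization by local entropy is impossible, and for balanced classes the unavoidable gap has order exactly $\log n$.

We have not proved the bound $M_n\lesssim\sum_{j\le\ell}\varepsilon_n(2^j)$ for bounded convex classes that are not balanced. For these, the worst-case ratio $M_n/\varepsilon_n^*$ lies between orders $\log n$ and $\log^{3/2}n$. The extra factor in our proof comes from dividing the sample among scales. The estimators in Theorems 1 and 2 come from a minimax theorem, and we make no claim about computing them efficiently.

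## Appendix A. Proofs of the Upper Bounds

We use three elementary facts.

- **(F1)** If $S$ is convex, then $\operatorname{diam}S\le2^ke_k(S)$. Indeed, among $2^k+1$ equally spaced points on a segment, two lie in the same covering set.
- **(F2)** Suppose that, conditionally on a $\sigma$-field $\mathcal G$, a bounded finite-dimensional random vector $Z$ lies in a set of diameter at most $D$. Then $\|Z-\mathbb E[Z\mid\mathcal G]\|\le D$, by Jensen's inequality.
- **(F3)** A positive integer-valued variable $N$ has $H(N)\le\log(e\,\mathbb EN)$, since the geometric law maximizes entropy for a given mean.

We may assume that the claimed upper bounds are finite. By (F1), $\mathcal F_G$ then has finite diameter. Fix $\delta_\ell>e_{2^\ell}(\mathcal F_G)$.

Given a finitely supported prior $\pi$ on $\mathcal F_G$, draw $P\sim\pi$ and then $X_{1:n}$ IID from $P$. Draw $P'$ from the posterior, conditionally independently of $P$ given $X_{1:n}$. Then $(P,X_{1:n})$ and $(P',X_{1:n})$ have the same law.

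All conditional means of $P$ and $P'$ lie in $\mathcal K=\operatorname{conv}(\operatorname{supp}\pi)\subseteq\mathcal F_G$. This set is compact and finite-dimensional, and both $h$ and $\|\cdot\|$ are continuous on it.

**Lemma 8 (Reduction to two posterior samples).** $M_n\le\delta_\ell+\sup_\pi\mathbb E\|P-P'\|$.

*Proof.* Choose a finite $\delta_\ell$-net $\mathcal A\subseteq\mathcal F_G$. Randomized rules with values in $\mathcal A$ are the tuples $(\varphi_A)_{A\in\mathcal A}$ in $L^\infty(\mu^n)$ with $\varphi_A\ge0$ and $\sum_A\varphi_A=1$. They form a convex, weak-$*$ compact set. The risk at $P$ is

$$\sum_{A\in\mathcal A}\|A-P\|\int\varphi_A\,dP^n,$$

which is affine and weak-$*$ continuous in the rule.

Fan's minimax theorem [19] allows minimum and supremum to be exchanged for a function that is affine in each variable on a product of convex sets, provided the minimization is over a compact set on which it is continuous. Hence the minimax risk among these rules is the supremum of their minimal Bayes risks over finitely supported priors. Rounding $P'$ to $\mathcal A$ gives a rule with Bayes risk at most $\mathbb E\|P-P'\|+\delta_\ell$. ∎

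Fix $\pi$ for the rest of this appendix.

**Lemma 9 (Localization).** *Let $J$ be any finite-valued function of $(P,P',X_{1:n})$. Put*

$$Q_t=\mathbb E[P\mid X_{1:t}],\qquad Z_t=\mathbb E[P\mid J,X_{1:t}],\qquad Z_t'=\mathbb E[P'\mid J,X_{1:t}].$$

*Then*

$$\sum_{t=0}^{n-1}\mathbb E\big[h^2(Z_t,Q_t)+h^2(Z_t',Q_t)\big]\le8H(J).$$

*Proof.* Let $R_t$ be the conditional law of $X_{t+1}$ given $(J,X_{1:t})$, and let $R_t^*$ be its conditional law given $(J,P,X_{1:t})$. These exist because the joint law has a density with respect to counting measure times $\mu^n$.

The law of $X_{t+1}$ given $X_{1:t}$ is $Q_t$, and its law given $(P,X_{1:t})$ is $P$. The chain rule for mutual information therefore gives

$$\sum_t\mathbb E\,\mathrm{KL}(R_t\,\|\,Q_t)=I(J;X_{1:n})\le H(J),$$

$$\sum_t\mathbb E\,\mathrm{KL}(R_t^*\,\|\,P)=I(J;X_{1:n}\mid P)\le H(J).$$

The pair $(R_t,Z_t)$ is the conditional mean of $(R_t^*,P)$ given $(J,X_{1:t})$. By joint convexity, $\mathbb Eh^2(R_t,Z_t)\le\mathbb Eh^2(R_t^*,P)$. Using $h^2\le\mathrm{KL}$ and

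$$h^2(Z_t,Q_t)\le2h^2(Z_t,R_t)+2h^2(R_t,Q_t),$$

we obtain $\sum_t\mathbb Eh^2(Z_t,Q_t)\le4H(J)$.

This argument uses only the law of $(P,X_{1:n})$ and the finiteness of $J$. It applies equally to $P'$, and $\mathbb E[P'\mid X_{1:t}]=Q_t$. ∎

### A.1 Proof of Theorem 1

Fix $\delta_j>\varepsilon_{n_j}(2^j)$ for $j<\ell$, and define

$$V(J,t)=\mathbb E\,\big\|\mathbb E[P-P'\mid J,X_{1:t}]\big\|.$$

By Jensen's inequality, $V(J,t)$ is nondecreasing in $t$. For $j=\ell-1,\dots,0$ we construct a finite-valued variable $J_j$ and a deterministic integer $s_j\ge0$ such that

$$H(J_j)\le10\cdot2^j,\qquad s_j\le\sum_{j<i<\ell}n_i,\qquad \mathbb E\|P-P'\|\le V(J_j,s_j)+2\delta_\ell+330\sum_{j<i<\ell}\delta_i.\tag{1}$$

**Initial description.** Partition $\mathcal F_G$ into at most $2^{2^\ell}$ sets of diameter at most $\delta_\ell$. Let $J_{\ell-1}$ record the sets containing $P$ and $P'$, and put $s_{\ell-1}=0$. Then $H(J_{\ell-1})\le2^{\ell+1}\log2\le10\cdot2^{\ell-1}$. The last inequality in (1) follows from (F2).

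**Localization.** Suppose (1) holds at level $j$, and put $\rho=2^j/n_j$. The interval $[s_j,s_j+n_j)$ contains at least $n_j$ integers, all smaller than $n$. By Lemma 9 with $J=J_j$, one of these integers $t$ satisfies

$$\mathbb E\big[h^2(Z_t,Q_t)+h^2(Z_t',Q_t)\big]\le80\rho.$$

Round $Q_t$ to a point $Q$ of a fixed finite net of $\mathcal K$, so that $h^2(Q,Q_t)\le\rho$. Then $Q$ is a measurable function of $X_{1:t}$, and

$$W:=h^2(Z_t,Q)+h^2(Z_t',Q)\quad\text{satisfies}\quad\mathbb EW\le164\rho.$$

Let $N=\max\{1,\lceil W/\rho\rceil\}$. This variable is bounded, and $\mathbb EN\le165$. By convexity of $h^2$, both

$$Y=Q+\frac{Z_t-Q}{N}\qquad\text{and}\qquad Y'=Q+\frac{Z_t'-Q}{N}$$

belong to $\mathcal B(Q,\rho)\cap\mathcal K$.

**Shortening the description.** Suppose $j\ge1$. For each of the finitely many values of $Q$, fix a cover of $\mathcal B(Q,\rho)\cap\mathcal K$ by $2^{2^j}$ closed sets of diameter at most $\delta_j$. Let $I$ and $I'$ index the first sets containing $Y$ and $Y'$. Put $J_{j-1}=(N,I,I')$ and $s_{j-1}=t$. By (F3),

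$$H(J_{j-1})\le\log(165e)+2^{j+1}\log2\le10\cdot2^{j-1}.$$

The field $\mathcal G=\sigma(J_{j-1},X_{1:t})$ is contained in $\sigma(J_j,X_{1:t})$. Hence $\mathbb E[Z_t-Z_t'\mid\mathcal G]=\mathbb E[P-P'\mid\mathcal G]$.

Given $\mathcal G$, the values $Q,N,I,I'$ are known. Each of $Z_t$ and $Z_t'$ therefore lies in a set of diameter at most $N\delta_j$. By (F2),

$$V(J_j,s_j)\le V(J_j,t)=\mathbb E\|Z_t-Z_t'\|\le V(J_{j-1},t)+2\delta_j\,\mathbb EN.$$

This proves (1) at level $j-1$.

**Last step.** At $j=0$, perform only the localization. By (F1), $\mathcal B(Q,\rho)$ has diameter at most $2\delta_0$. Thus

$$V(J_0,s_0)\le\mathbb E\|Z_t-Z_t'\|=\mathbb E\big[N\|Y-Y'\|\big]\le330\,\delta_0.$$

Insert this in (1), apply Lemma 8, and let each $\delta_j$ decrease to its lower limit. ∎

### A.2 Proof of Theorem 2

Fix $\delta_j>e_{2^j}(\Delta(2^j/n))$ for $j<\ell$. Start from the same $J_{\ell-1}$, and keep the time equal to $0$ throughout.

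Suppose $H(J_j)\le10\cdot2^j$. Put $\rho=2^j/n$, $Z=\mathbb E[P\mid J_j]$ and $Z'=\mathbb E[P'\mid J_j]$. For every $t$, the pair $(Z,Z')$ is the conditional mean of $(Z_t,Z_t')$ given $J_j$. Joint convexity and Lemma 9 give

$$\mathbb Eh^2(Z,Z')\le\frac1n\sum_{t<n}\mathbb Eh^2(Z_t,Z_t')\le\frac{16H(J_j)}n\le160\rho.$$

Let $N=\max\{1,\lceil h^2(Z,Z')/\rho\rceil\}$, so that $\mathbb EN\le161$. Since $Z'+(Z-Z')/N\in\mathcal B(Z',\rho)$, we have $(Z-Z')/N\in\Delta(\rho)$.

For $j\ge1$, cover $\Delta(\rho)$ by $2^{2^j}$ sets of diameter at most $\delta_j$. Let $J_{j-1}$ record $N$ and the first set containing $(Z-Z')/N$. This is a function of $J_j$. As before, $H(J_{j-1})\le10\cdot2^{j-1}$, and (F2) gives

$$V(J_j,0)\le V(J_{j-1},0)+161\,\delta_j.$$

For $j=0$, the convex set $\Delta(\rho)$ contains $0$, so (F1) gives $V(J_0,0)\le322\,\delta_0$. Sum these bounds and apply Lemma 8. ∎

## Appendix B. Proofs of the Lower Bound and Theorem 4

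We use Fano's inequality in the following form [20, Chapter 2]. If $m\ge2$ distributions satisfy $\mathrm{KL}(P_i\,\|\,Q)\le\alpha$ for a common $Q$, then every test based on $n$ observations has average error probability at least $1-(n\alpha+\log2)/\log m$.

### B.1 Proof of Theorem 3

For $x\ge0$ and $\kappa\ge1$,

$$x\log x-x+1\le8\kappa(\sqrt x-1)^2+x\log_+(x/e^\kappa).\tag{2}$$

For $x\le e$, the left side is at most $(x-1)^2\le8(\sqrt x-1)^2$. For $x>e$, it is at most $\kappa x+x\log_+(x/e^\kappa)$, and $x\le8(\sqrt x-1)^2$.

Fix $Q$, $k$ and $0<\delta<e_k(\mathcal B(Q,k/(\kappa n)))$. This ball contains $2^k+1$ points $P_i$ at mutual distances greater than $\delta/2$. Otherwise a maximal separated set would give a cover by $2^k$ sets of diameter at most $\delta$.

Put $\lambda=1/200$ and

$$\bar Q=\tfrac12(Q+P_0),\qquad \bar P_i=\bar Q+\lambda(P_i-Q)\in\mathcal F_G.$$

Joint convexity gives $h^2(\bar P_i,\bar Q)\le\lambda k/(\kappa n)$.

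The function $\Psi(x,y)=x\log_+(x/(e^\kappa y))$ is convex and positively homogeneous, hence subadditive. Write

$$(\bar P_i,\bar Q)=\lambda(P_i,P_0)+\Big((\tfrac12-\lambda)Q+\tfrac12P_0,\ \tfrac12Q+(\tfrac12-\lambda)P_0\Big).$$

In the last pair, the first coordinate is at most twice the second, so $\Psi$ vanishes there. Admissibility gives $\int\Psi(\bar P_i,\bar Q)\,d\mu\le\lambda/n$. Integrating (2) at $x=\bar P_i/\bar Q$ against $\bar Q$ yields

$$\mathrm{KL}(\bar P_i\,\|\,\bar Q)\le9\lambda k/n.$$

Every test among the $\bar P_i$ therefore errs with average probability at least

$$1-\frac{\log2}{\log3}-\frac{9\lambda}{\log2}>0.3.$$

An estimate within $\lambda\delta/4$ of the truth identifies $i$. Hence $M_n\ge0.3\lambda\delta/4\ge\delta/3000$. Take the supremum over $\delta$, $Q$ and $k$. ∎

### B.2 Proof of Theorem 4

We first show that, for $A\ge1$,

$$\varepsilon_m(k)\le A\,\varepsilon_{Am}(k),\tag{3}$$

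and that for a $B$-bounded class,

$$\varepsilon_m(k)\le\sqrt{8BA}\;\varepsilon_{Am}(k).\tag{4}$$

The map $P\mapsto Q+(P-Q)/A$ sends $\mathcal B(Q,A\rho)$ into $\mathcal B(Q,\rho)$ and divides all $\|\cdot\|$-distances by $A$. Pulling back a cover proves (3).

For (4), put $\bar Q=(Q+P_0)/2$ and $\alpha=(8BA)^{-1/2}<1/2$. Then $\bar Q+\alpha(P-Q)\in\mathcal F_G$. Since $(\sqrt P+\sqrt Q)^2\le4BP_0\le8B\bar Q$,

$$h^2\big(\bar Q+\alpha(P-Q),\bar Q\big)\le\alpha^2\int\frac{(P-Q)^2}{\bar Q}\,d\mu\le\frac{h^2(P,Q)}A.$$

Pull back a cover of $\mathcal B(\bar Q,\rho)$ in the same way.

All three lower bounds follow from Theorem 3 and (3). For the upper bounds, recall that $e_{2^\ell}(\mathcal F_G)=\varepsilon_n(2^\ell)$.

**(a)** Apply Theorem 1 with $n_j=n/\ell$, and then (3).

**(b)** Assume the bound is finite. For $\eta>0$, put $w_j=(\varepsilon_n(2^j)+\eta)^{2/3}$, $S=\sum_{j<\ell}w_j$ and $n_j=nw_j/S$. By (4), $\varepsilon_{n_j}(2^j)\le\sqrt{8BS}\,w_j$. Apply Theorem 1 and let $\eta\to0$.

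**(c)** If $P-Q\in\Delta(\rho)$, then $P_0+(P-Q)/(3B)\in\mathcal F_G$. The class is $(1+B)$-bounded, so the squared Hellinger distance of this density from $P_0$ is at most $4(1+B)\rho/(9B^2)\le\rho$. Hence $e_k(\Delta(k/n))\le3B\varepsilon_n(k)$. Apply Theorem 2. ∎

## Appendix C. Proof of Theorem 5

Let $\psi_{j,i}$, for $j\ge0$ and $1\le i\le2^j$, be the orthonormal Haar wavelets. Those at level $j$ have disjoint supports and supremum norm $2^{j/2}$. For a signed measure $\nu$, put

$$\nu_j=\Big(\int\psi_{j,i}\,d\nu\Big)_i,\qquad N_j(\nu)=2^{-j}\|\nu_j\|_1.$$

The two losses are $\|\nu\|_\Sigma=\sum_jN_j(\nu)$ and $\|\nu\|_{\max}=\sup_jN_j(\nu)$. The first is generated by finite Haar sums whose level-$j$ coefficients are at most $2^{-j}$ in modulus. The second is generated by those sums that use only one level.

**Entropy upper bound.** If $P\in\mathcal B(Q,k/n)$ and $\nu=P-Q$, then $\|\nu_j\|_2\le R$ for all $j$, where $R^2=8\min(k/n,2)$. Also,

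$$\|\nu\|_{\max}\le\|\nu\|_\Sigma\le\sum_j2^{-j/2}\|\nu_j\|_2.$$

Let $m\ge0$ be the largest integer with $4\cdot2^m\le k$, or $m=0$ if there is none. For each $j<m$, cover the radius-$R$ ball in $\mathbb R^{2^j}$ by at most $(3\cdot2^{m-j})^{2^j}$ balls of radius $R2^{j-m}$. The product cover has at most $2^k$ members. Each has diameter at most

$$2R\Big(\sum_{j<m}2^{j/2-m}+\sum_{j\ge m}2^{-j/2}\Big)\le CR/\sqrt k.$$

Thus $\varepsilon_n(k)\le C\max(n,k)^{-1/2}$ for both losses.

**Entropy lower bound.** Choose $j$ with $16k\le2^j<32k$, and put $\gamma=\max(n,k)^{-1/2}/12$. The densities $1+\gamma\sum_i\sigma_i\psi_{j,i}$, with $\sigma_i=\pm1$, belong to $\mathcal B(1,k/n)$.

The Varshamov–Gilbert bound [20, Lemma 2.9] gives at least $2^{2^j/8}>2^k$ sign vectors at mutual Hamming distance at least $2^j/8$. Their densities are $\gamma/4$-separated in both losses, so $\varepsilon_n(k)\ge\gamma/4$.

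**Risk for the maximum.** The lower bound follows from Theorem 4(c). For the empirical measure $P_n$, each coefficient has variance at most $2/n$, so $\mathbb EN_j(P_n-P)\le\sqrt{2/n}$.

Replacing one observation changes $N_j(P_n-P)$ by at most $2^{1-j/2}/n$. By the Efron–Stein inequality, its variance is at most $2^{1-j}/n$. Therefore

$$\mathbb E\|P_n-P\|_{\max}\le\sqrt{2/n}+\sum_j\sqrt{2^{1-j}/n}\le Cn^{-1/2}.$$

Choosing the point nearest to $P_n$ in a sufficiently fine finite net of $\mathcal F_G$ gives an estimator in $\mathcal F_G$ with the same rate.

**Risk for the sum.** The upper bound follows from Theorem 4(c). For the lower bound we use Assouad's method. Put $\gamma=1/(12\sqrt n)$, and draw independent uniform signs in

$$P_\sigma=1+\gamma\sum_{2^j\le n}\sum_i\sigma_{j,i}\psi_{j,i}.$$

These densities lie between $1/2$ and $3/2$. Two of them that differ in one sign have KL divergence at most $8\gamma^2$. By Pinsker's inequality, their $n$-fold products have total variation distance at most $1/6$.

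The Bayes absolute error for each coefficient is therefore at least $\gamma/2$. Summing over coefficients gives $M_n\ge(\lfloor\log_2n\rfloor+1)\gamma/2$. ∎

## Appendix D. Proofs for Fourier Ellipses

Constants here may depend on $p,q,d$, and in D.2 also on $s,t$. We use the following consequence of Hoeffding's inequality. If $S$ is $1/n$ times a sum of at most $2n$ independent centered complex variables bounded by $2$, then

$$\mathbb E|S|^v\le C_v\,n^{-v/2}\qquad(v>0).\tag{5}$$

**Lemma 10 (Random kernels).** *Let $\tau_z=\tau(|z|)$ be nonnegative, nonincreasing and finitely supported, with $\tau\le n^{-1/2}$ and $\|b\tau\|_q\le1$. Then $M_n\ge c\|\tau/a\|_r$.*

*Proof.* We first build a positive kernel. Let $F_l$ be the product Fejér kernel, the probability density with Fourier coefficients $\prod_i(1-|z_i|/(l+1))_+$. Put $\gamma_l=\sqrt n(\tau(l)-\tau(l+1))$ for $l\ge1$. These numbers are nonnegative and sum to at most $1$. Hence

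$$K=1-\sum_l\gamma_l+\sum_l\gamma_lF_l$$

is a probability density, and

$$2^{-d}\sqrt n\,\tau(2|z|-1)\le\tilde K_z\le\sqrt n\,\tau(|z|).$$

The shells $|z|=2j-1$ and $|z|=2j$ together have at most $C$ times as many points as the shell $|z|=j$. On both, $\tau_z/a_z\le\tau(2j-1)/a(j)$. Therefore

$$\|\tilde K/a\|_r\ge c\sqrt n\,\|\tau/a\|_r.\tag{6}$$

Next we define the prior. Let $U_1,\dots,U_{2n}$ be independent uniform points of the torus. For a constant $\eta\in(0,1)$ chosen below, set

$$P_U=1-\eta+\frac\eta{2n}\sum_{i=1}^{2n}K(\cdot-U_i).$$

By (5) and Markov's inequality,

$$\Pr(P_U\notin\mathcal F_G)\le\mathbb E\|b\tilde P_U\|_q^q\le C\eta^q.\tag{7}$$

Generate each observation by first choosing a mixture component. Let $A$ be the set of indices $i$ never chosen, so $|A|\ge n$. Form $U'$ by resampling the $U_i$ with $i\in A$. Then $(U,X_{1:n})$ and $(U',X_{1:n})$ have the same law, and

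$$\|P_U-P_{U'}\|^r=\eta^r\sum_z(\tilde K_z/a_z)^r|W_z|^r,\qquad W_z=\frac1{2n}\sum_{i\in A}\big(e^{-2\pi\mathrm i\langle z,U_i\rangle}-e^{-2\pi\mathrm i\langle z,U_i'\rangle}\big).$$

Condition on $A$. We have $\mathbb E|W_z|^2\ge1/(2n)$. Together with (5) and Hölder's inequality, this gives $\mathbb E|W_z|^r\ge cn^{-r/2}$.

By Minkowski's inequality and (5), the displayed sum over $z$ has second moment at most a constant times its squared mean. The Paley–Zygmund inequality and (6) now give constants $c_1,c_2>0$, independent of $\eta$, such that

$$\Pr\big(\|P_U-P_{U'}\|\ge2c_2\eta\|\tau/a\|_r\big)\ge c_1.$$

By equality of the two laws, any estimator has error at least $c_2\eta\|\tau/a\|_r$ at $P_U$ with probability at least $c_1/2$. Choose $\eta$ so that (7) is at most $c_1/4$. With probability at least $c_1/4$, the error is then this large and $P_U\in\mathcal F_G$. This proves the lemma. ∎

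### D.1 Proof of Theorem 6

**Upper bound.** This is the argument of [1]. Use empirical Fourier coefficients for $|z|<\zeta$, and zero elsewhere. By (5), the first group contributes at most $Cn^{-1/2}\|1/a\|_{\ell^r(|z|<\zeta)}$. By Hölder's inequality, the rest contributes at most $\|1/(ab)\|_{\ell^u(|z|\ge\zeta)}$.

When this bound is finite, the sequences $\tilde P/a$ lie in the separable space $\ell^r$. Choose an approximately nearest point from a countable dense subset of $\mathcal F_G$. This gives an estimator in $\mathcal F_G$ whose error is at most twice as large, plus an arbitrarily small amount.

**Lower bound.** Lemma 10 with $\tau=n^{-1/2}\mathbf 1_{\{|z|<\zeta\}}$ gives the first term.

For the second term, put $\bar a_z=a(\max(|z|,\zeta))$ and $\bar b_z=b(\max(|z|,\zeta))$. If $q>r$, fix $R\ge\zeta$ and take

$$\tau_z=\lambda\,(\bar a_z^{\,r}\,\bar b_z^{\,q})^{-1/(q-r)}\,\mathbf 1_{\{|z|\le R\}},$$

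with $\lambda$ chosen so that $\|\bar b\tau\|_q=1$. If $q=r$, take $\tau$ constant on $\{|z|\le\zeta\}$ and zero elsewhere, with the same normalization, and put $R=\zeta$.

In both cases $\tau$ is nonincreasing, is constant on $\{|z|\le\zeta\}$, and satisfies $\|b\tau\|_q\le1$. The definition of $\zeta$ then forces $\tau\le n^{-1/2}$. These profiles give equality in Hölder's inequality, so

$$\|\tau/a\|_r\ge\|\tau/\bar a\|_r=\|1/(\bar a\bar b)\|_{\ell^u(|z|\le R)}\ge\|1/(ab)\|_{\ell^u(\zeta\le|z|\le R)}.$$

Apply Lemma 10. If $q>r$, let $R\to\infty$. If $q=r$, then $u=\infty$ and the supremum over $|z|\ge\zeta$ is already attained at $|z|=\zeta$. ∎

### D.2 Proof of Corollary 7

Here $\zeta^{tq+d}\asymp n^{q/2}$. The three stated rates are the orders of

$$T_n=n^{-1/2}\Big(\sum_{|z|<\zeta}|z|^{-sr}\Big)^{1/r}.$$

Lemma 10 gives $M_n\ge cT_n$ for all $q$ and $r$.

**The case $q\ge r$.** If $s+t>d/r-d/q$, the second term of Theorem 6 has order

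$$\zeta^{d/r-d/q-s-t}\asymp n^{-1/2}\zeta^{d/r-s}\le CT_n.$$

Otherwise that term is infinite when $q>r$, and equals $1$ when $q=r$.

**The case $q<r$ and $s+t>0$.** We use thresholding, as in [21]. Write $\theta_z=\tilde P_z$, and let $\theta_z+\xi_z$ be the empirical coefficient. Keep it for $|z|<\zeta$. For $|z|\ge\zeta$, keep it only if its modulus exceeds $2\lambda_z$, where

$$\lambda_z^2=\frac{8(d+1)\log(e|z|/\zeta)}n.$$

For $|z|\ge\zeta$, the coefficient error is at most

$$3\min(|\theta_z|,\lambda_z)+3|\xi_z|\mathbf 1_{\{|\xi_z|>\lambda_z\}}.$$

Hoeffding's inequality gives $\Pr(|\xi_z|>\lambda_z)\le4e^{-n\lambda_z^2/4}$. By Cauchy–Schwarz and (5),

$$\sum_{|z|\ge\zeta}|z|^{-sr}\,\mathbb E\big[|\xi_z|^r\mathbf 1_{\{|\xi_z|>\lambda_z\}}\big]\le Cn^{-r/2}\sum_{|z|\ge\zeta}|z|^{-sr}(|z|/\zeta)^{-d-1}\le Cn^{-r/2}\zeta^{d-sr}.$$

Since $\sum_z|z|^{tq}|\theta_z|^q\le1$ and $sr+tq>0$,

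$$\sum_{|z|\ge\zeta}|z|^{-sr}\min(|\theta_z|,\lambda_z)^r\le\sup_{|z|\ge\zeta}\lambda_z^{r-q}|z|^{-sr-tq}\le Cn^{-r/2}\zeta^{d-sr}.$$

Both bounds are at most $CT_n^r$, as is the contribution of $|z|<\zeta$. Passing to an estimator in $\mathcal F_G$ as in D.1 gives $M_n\le CT_n$.

**The case $q<r$ and $s=t=0$.** The densities $1+\tfrac12\cos(2\pi jx_1)$, $j\ge1$, belong to $\mathcal F_G$. They are separated by a constant in the loss and have bounded KL divergence from the uniform density. Fano's inequality, applied to arbitrarily many of them, gives $M_n\ge c$. ∎
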